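# Exact proper-time flows without background fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We complete the proper-time flow to an exact renormalisation group equation for the one-particle irreducible effective action. The equation is closed in a single field, and its one-loop term is the unmodified proper-time flow. All further terms are given explicitly, for every integer value of the regulator parameter $m$ and for $m=\infty$. They reproduce perturbation theory to all orders, and for $m\ge2$ they lead to finite vertex flows in up to four dimensions. For $m=2$ the flow is a convergent sum of squares and holds non-perturbatively on any finite lattice. The errors of standard proper-time flows in the universal two-loop coefficients follow in closed form.

## 1. Introduction

Proper-time flows [1] are among the simplest functional renormalisation group equations. They involve one field and one operator trace, preserve linear symmetries, and can be evaluated with heat kernels. However, they fail to reproduce the effective action at two loops [2]. Litim and Pawlowski [3] showed that they follow from exact background field flows after two approximations. The scale derivative of the inverse propagator inside the regulator is dropped, and derivatives with respect to the fluctuation field are identified with those of the single-field action. If the second approximation is not made, the flow of the single-field action does not close.

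The missing terms have been studied since. They affect universal quantities such as the two-loop anomalous dimension [4]. Wetterich [5] has expressed the correction implicitly, through correlation functions of the regularised theory. Closest to the present work, Bonanno and Ferrero [6] have constructed both corrections at two loops and shown that they restore the anomalous dimension. Their exact equation, as they point out, is not closed in the single-field action. Flows with mass cutoffs and higher scale derivatives have been derived in [2,7], and a two-loop extension of the heat kernel trace has been obtained from dimensional regularisation in [8]. Proper-time flows have also been interpreted as equations for a Wilsonian action [9], which is a different object from the one considered here. To our knowledge, no explicit and closed completion to all orders is known.

In this work we provide such a completion. Instead of a regulator in the action, we use a cutoff on the lengths of the loops of Feynman graphs. This defines a different interpolating functional from that of [3,5,6], and neither of the two approximations arises. We derive its flow to all loop orders and show that the terms are finite. For $m=2$ we give a second derivation, which does not use perturbation theory. Finally, we determine which part of each Feynman integral the standard flow retains, and evaluate the consequences for $O(N)$ scalar theories.

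## 2. Generalities

Consider real bosonic fields $\phi^a$ with classical action $S$. The index includes the position and takes finitely many values, as on a lattice in a finite volume. We write $t=\ln k$, $x=\Gamma_k^{(2)}[\phi]$, $\mu=mk^2$ and $P=(\mu+x)^{-1}$. The proper-time flows of [3] are

$$
\partial_t\Gamma_k=\hbar\,{\rm Tr}\,(\mu P)^m\;\xrightarrow{\;m\to\infty\;}\;\hbar\,{\rm Tr}\,e^{-x/k^2}. \tag{1}
$$

Field-independent terms in $\Gamma_k$ are irrelevant in what follows.

Let $G$ be a connected one-particle irreducible (1PI) vacuum graph with $L$ loops and $E\geq1$ lines. Its amplitude $I_G[S](s)$ is obtained by assigning $-S^{(n)}[\phi]$ to each $n$-valent vertex and $\exp(-s_eS^{(2)}[\phi])$ to each line $e$. For a weight $a(G,s)$ we define

$$
A_a[S]=\frac\hbar2\int_0^\infty\frac{ds}{s}\,a(\circ,s)\,{\rm Tr}\big(e^{-sS^{(2)}}-1\big)+\sum_G\frac{\hbar^L}{|{\rm Aut}\,G|}\int d^Es\;a(G,s)\,I_G[S](s). \tag{2}
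$$

Here $\circ$ is the circle, and the sum runs over graphs whose vertices are at least trivalent. For $S^{(2)}>0$ and $a\to1$, the functional $S-A_a[S]$ becomes the loop expansion of the full effective action, up to a constant. Our weights decay exponentially at large $s$ and may contain $\delta$-functions.

We need to know what happens if one such sum is inserted into another. We extend the weights to graphs with bivalent vertices, by treating two lines joined at such a vertex as one line with the sum of their parameters. Expanding the exponentials turns (2) into

$$
A_a[S]=\sum_G\frac{\hbar^L\,\bar a(G)}{|{\rm Aut}\,G|}\,J_G[S],\qquad \bar a(G)=\int d^Es\;a(G,s). \tag{3}
$$

Now bivalent vertices are allowed, and $J_G$ has $-S^{(n)}$ on the vertices and the unit matrix on the lines. For instance, the $n$-gon has $2n$ automorphisms and gives the $n$-th order of the first term in (2). The composition rule is

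$$
A_b\big[\,S-A_a[S]\,\big]=A_{a\star b}[S],\qquad
(a\star b)(G,s)=\sum_{\gamma}\;b(G/\gamma,s)\prod_i a(\gamma_i,s). \tag{4}
$$

The sum runs over all proper subsets $\gamma$ of the lines, including the empty set, whose connected components $\gamma_i$ are 1PI. In $G/\gamma$ each component is contracted to a vertex.

To prove (4), note that $-S+A_a[S]$ is the sum (3) supplemented by the graph with one vertex and no line. By the Leibniz rule, its $n$-th derivative is the sum over all ways of attaching $n$ labelled legs to the vertices of these graphs. Substitution into $J_{G'}$ therefore inserts a graph into each vertex of $G'$. The result is a 1PI graph $G$ with a subset $\gamma$ such that $G/\gamma=G'$. Every pair $(G,\gamma)$ arises in this way, and loop numbers add.

Two insertions give isomorphic pairs precisely if they are related by automorphisms of $G'$ and of the inserted graphs. By the orbit-stabiliser theorem, each pair then has the factor $1/|{\rm Aut}(G,\gamma)|$. The same factor results from summing over $G$ with $1/|{\rm Aut}\,G|$ and then over $\gamma$. The $s$-integrations factorise, and (4) follows as a power series in $S^{(2)}$. At each order in $\hbar$ both sides are analytic in $S^{(2)}$, so the identity extends to $S^{(2)}\geq 0$ and to any further continuation. The product in (4) is the known convolution product of the Hopf algebra of 1PI graphs [10].

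Now let $a_k$ be a family of weights that vanishes for $k\to\infty$ and tends to one for $k\to0$. Then

$$
\Gamma_k=S-A_{a_k}[S] \tag{5}
$$

interpolates between the classical and the full effective action. By (4), it obeys

$$
\partial_t\Gamma_k=A_{b_k}[\Gamma_k]\qquad\text{if}\qquad-\partial_ta_k=a_k\star b_k. \tag{6}
$$

The order $\hbar^L$ of the right-hand side involves only lower orders of $\Gamma_k$. Hence (5) is the unique solution with initial value $S$, and the flow is complete in the sense of [2]. It remains to find weights for which $b_k$ is explicit, gives finite integrals, and reduces to (1) on the circle.

## 3. Exact proper-time flows

Cutoffs on Schwinger parameters, and on the lengths of closed curves, are familiar from [11]. The new ingredient here is an iterated contraction. Give each line of $G$ a non-negative length and fix a threshold $\tau$. A cycle is a closed path without repeated lines or vertices, and we call it *short* if its length is at most $\tau$. Contract a short cycle to a point, and repeat this in the contracted graph until no short cycle is left. Let $K$ be the set of contracted lines. We say that $G$ *collapses* if $K$ contains all lines. The procedure has three properties.

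**(i)** If $G/B$ has no short cycle, then $K\subset B$. Suppose that all lines contracted so far lie in $B$, and let $C$ be the next short cycle. If $C\not\subset B$, the lines of $C\setminus B$ form a closed walk in $G/B$ without repeated lines. This walk contains a short cycle, which is a contradiction. In particular, any two outcomes of the procedure contain each other, so $K$ does not depend on the order of the contractions.

**(ii)** $K$ is the only set $\gamma$ whose components collapse on their own and for which $G/\gamma$ has no short cycle. Indeed, the contractions that produce $K$ take place within its components, and any such $\gamma$ is an outcome of the procedure. The components of $K$ are 1PI, because each contracted cycle lifts to a cycle of $G$ within $K$.

**(iii)** If the components of $\gamma$ collapse, then $G$ collapses if and only if $G/\gamma$ does. By (i) we may contract $\gamma$ first.

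Shortening a line preserves collapse. All these statements also hold if "short" is defined by a strict inequality.

We first treat integer $m\geq1$. Put $N_e$ marks on the line $e$, independently, with the Poisson probability $(\mu s_e)^{N_e}e^{-\mu s_e}/N_e!$. Take $N_e$ as the length of the line and set $\tau=m-1$. Let $\chi_G(N)$ be one if $G$ collapses and zero otherwise, and choose

$$
a_k(G,s)=\langle\chi_G(N)\rangle. \tag{7}
$$

This is compatible with bivalent vertices, since sums of Poisson variables are Poisson variables. Collapse requires all $N_e<m$, so (7) is a polynomial times $\exp(-\mu\sum_e s_e)$. It has the required limits. Differentiating the Poisson probabilities gives the Margulis–Russo formula [12]

$$
-\partial_ta_k=2\sum_e\Big\langle N_e\,\big[\chi_G(N-1_e)-\chi_G(N)\big]\Big\rangle, \tag{8}
$$

where $N-1_e$ has one mark fewer on the line $e$. We claim that

$$
\chi_G(N-1_e)-\chi_G(N)=\sum_{\gamma\not\ni e}\theta\big[G/\gamma\text{ has no short cycle}\big]\;\chi_{G/\gamma}(N-1_e)\prod_i\chi_{\gamma_i}(N), \tag{9}
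$$

where $\theta$ is an indicator function and refers to the lengths $N$.

By (ii), only $\gamma=K$, computed with $N$, can contribute. If $e\notin K$, then $\chi_G(N)=0$, and (9) is property (iii). If $e\in K$, the right-hand side vanishes. In that case either $G$ collapses already, or $G/K$ is unaffected by the removal of the mark and prevents the collapse by (i). So the left-hand side vanishes too.

The marks on $G/\gamma$ and on the $\gamma_i$ are independent. Inserting (9) into (8) therefore gives (6), with $b_k=2\langle c_m\rangle$ and

$$
c_m(G,N)=\theta\big[\text{every cycle of }G\text{ has at least }m\text{ marks}\big]\;\sum_eN_e\,\chi_G(N-1_e). \tag{10}
$$

This integer counts the marks whose removal triggers the collapse of the whole graph. The $s$-integral turns a line with $N_e$ marks into $\mu^{N_e}P^{N_e+1}$. We denote the amplitude with these lines by $I_G[\Gamma_k](N)$. On the circle, $c_m=m\,\delta_{N,m}$, and the first term of (2) gives exactly (1). We arrive at

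$$
\boxed{\;\partial_t\Gamma_k=\hbar\,{\rm Tr}\,(\mu P)^m+2\sum_{G}\sum_N\frac{\hbar^L\,c_m(G,N)}{|{\rm Aut}\,G|}\;I_G[\Gamma_k](N).\;} \tag{11}
$$

At each loop order the sums are finite. For $m=1$, a contributing graph has a single mark, through which all its cycles pass. Only the circle survives, and (11) is the Callan–Symanzik flow.

For $m=\infty$ we use the $s_e$ themselves as lengths. Let $\sigma(G)$ be the smallest threshold at which $G$ collapses, and $\ell(G)\leq\sigma(G)$ the length of its shortest cycle. We choose $a_k=\theta[\sigma\le1/k^2]$. For any function $F$,

$$
F\big(\sigma(G)\big)=\sum_\gamma F\big(\sigma(G/\gamma)\big)\;\theta\big[\ell(G/\gamma)=\sigma(G/\gamma)\big]\prod_i\theta\big[\sigma(\gamma_i)<\sigma(G/\gamma)\big]. \tag{12}
$$

To see this, consider a term whose indicators are non-zero. By (ii), $\gamma$ is the outcome of contracting cycles strictly shorter than $\sigma(G/\gamma)$. By (i) and (iii), $\sigma(G/\gamma)=\sigma(G)$, so $\gamma$ is unique. Conversely, the outcome of contracting cycles strictly shorter than $\sigma(G)$ is a proper subset and satisfies all the conditions.

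With $F=2k^{-2}\delta(\sigma-k^{-2})$, equation (12) is the condition in (6). The circle again gives (1), and we find

$$
\boxed{\;\partial_t\Gamma_k=\hbar\,{\rm Tr}\,e^{-x/k^2}+\frac{2}{k^2}\sum_G\frac{\hbar^L}{|{\rm Aut}\,G|}\int d^Es\;\delta(\ell-k^{-2})\,\theta[\sigma=\ell]\;I_G[\Gamma_k](s).\;} \tag{13}
$$

Equations (11) and (13) are our main result. They contain only full vertices and the full inverse propagator of a single field. No term $\partial_tx$ appears. Including a wave function renormalisation by $k^2\to Z_kk^2$ only reparametrises the flow, and multiplies the right-hand sides by $1-\eta/2$, with $\eta=-\partial_t\ln Z_k$.

Let us work out the two-loop terms. The figure-eight graph does not contribute, because its two loops collapse independently. For the sunset graph we order the lengths increasingly. For finite $m$, (10) requires $N_1+N_2=m$ and $N_3<m$. Then $c_m=m$ if $N_3>N_2$, and $c_m=m+N_3$ if $N_3=N_2$. For $m=\infty$ we have $\ell=s_1+s_2$ and $\sigma=\max(s_1+s_2,s_3)$, so the $s_i$ must obey the triangle inequalities. With $\Theta[X,Y,Z]=\Gamma^{(3)}_{abc}X^{aa'}Y^{bb'}Z^{cc'}\Gamma^{(3)}_{a'b'c'}$ and $|{\rm Aut}\,G|=12$, the terms to be added to (1) are $\hbar^2$ times

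$$
\begin{aligned}
m=2:&\quad\tfrac12\,\mu^3\,\Theta[P^2,P^2,P^2],\\
m=3:&\quad\tfrac52\,\mu^5\,\Theta[P^2,P^3,P^3],\\
m=\infty:&\quad\frac1{k^6}\int_{1/2}^1dv\int_v^1dr\;\Theta\big[e^{-vx/k^2},e^{-(1-v)x/k^2},e^{-rx/k^2}\big].
\end{aligned} \tag{14}
$$

Next we show that each term leads to finite vertex flows in the continuum, for an expansion about a constant field. For (11), assume that $\mu+x(q)\geq c\,(q^2+k^2)$ with $c>0$, and that the vertices grow at most like powers of logarithms. There are then no infrared singularities.

Consider a subgraph with $l\geq1$ loops. We can lower its loop number $l-1$ times by deleting a marked line from a cycle, and the remaining cycle still has at least $m$ marks. The subgraph thus has at least $l-1+m$ marks. It also has at least $l$ lines. Its degree of divergence in $d$ dimensions is bounded by

$$
dl-2(2l+m-1)=(d-4)\,l-2(m-1). \tag{15}
$$

This is negative for $d\le4$ and $m\ge2$, and Weinberg's theorem [13] gives convergence.

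For (13), assume that $x(q)\ge cq^2-M^2$ and that the vertices are polynomially bounded. All $s_e$ are at most $1/k^2$, so the parameter integral has a bounded domain. Choose a spanning tree of minimal length. A line outside the tree is the longest line of the cycle it closes, and hence has $s_e\ge1/(Ek^2)$. The momenta of these lines form a basis of loop momenta, and each is damped by a Gaussian. The terms of (13) are therefore finite in any dimension.

Other regulators can be treated as well, though less explicitly. Let $\rho$ be a probability distribution on $\xi>0$ with an exponentially decaying tail, and take $a_k=\int\rho(d\xi)\,\theta[\sigma\le\xi/k^2]$. The term $\gamma=\emptyset$ of $a_k\star b_k$ is $b_k(G)$, so (6) determines $b_k$ recursively in the loop number. The one-loop term is $\hbar\,{\rm Tr}\int\rho(d\xi)\,e^{-\xi x/k^2}$. Gamma distributions give (1) for any real $m>0$. We make no claim about the finiteness of these flows in the continuum.

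## 4. Beyond the loop expansion

So far, exactness has been established order by order in $\hbar$. For $m=2$ we now remove this restriction. We assume that $S$ is continuous and polynomially bounded, and that $S[\varphi]/\varphi^2\to\infty$ for large fields. Convexity is not required, so lattice $\phi^4$ theory is included in both phases.

Let $h$ be a Gaussian random source with $\mathbb E\,h_ah_b=\hbar\mu\,\delta_{ab}$, where $\mu=2k^2$. We define

$$
\begin{aligned}
w[J]&=\hbar\ln\int d\varphi\;\exp\Big[-\tfrac1\hbar\big(S[\varphi]+\tfrac\mu2\varphi^2-J\varphi\big)\Big],\\
W[J]&=\mathbb E\,w[J+h],\\
\Gamma_k[\phi]&=\sup_J\big(J\phi-W[J]\big)-\tfrac\mu2\phi^2 .
\end{aligned} \tag{16}
$$

Thus $\Gamma_k$ is the quenched effective action of a random field model, as studied in [14], with the variance of the disorder tied to the mass.

The function $w$ is smooth, jointly convex in $J$ and $\mu$, and bounded by a constant times $1+J^2$, locally uniformly in $\mu$. By convexity, its first derivatives obey a bound of the same type. Differentiating the integral gives

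$$
\partial_\mu w=-\tfrac12\big(\hbar\,{\rm Tr}\,w^{(2)}+|w^{(1)}|^2\big), \tag{17}
$$

so ${\rm Tr}\,w^{(2)}$ is polynomially bounded too. Derivatives and averages may therefore be exchanged.

Moreover, $w^{(2)}>0$, and $w$ grows faster than linearly. Both properties pass to $W$, the second by Jensen's inequality. Hence $J\mapsto\phi=W^{(1)}[J]$ is a diffeomorphism, $\Gamma_k$ is smooth, and $\mu+x>0$. The derivatives of $W$ are the usual tree expressions in the vertices of $\Gamma_k$,

$$
W^{(2)}=P,\qquad W^{(n+1)}=P\,\frac{\delta W^{(n)}}{\delta\phi}. \tag{18}
$$

The $\mu$-dependence of the distribution of $h$ contributes $\frac\hbar2\,\mathbb E\,{\rm Tr}\,w^{(2)}$ to $\partial_\mu W$. This cancels the first term of (17), and leaves $\partial_\mu W=-\frac12\mathbb E|w^{(1)}|^2$. The cancellation is that of the Wick-ordered Polchinski equation [15], here applied in the space of sources. At fixed $\phi=\mathbb E\,w^{(1)}$ we have $\partial_\mu\Gamma_k=-\partial_\mu W-\frac12\phi^2$, and so

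$$
\partial_t\Gamma_k=\mu\,\Big(\mathbb E\,\big|w^{(1)}[J+h]\big|^2-\phi^2\Big). \tag{19}
$$

The function $w^{(1)}[J+h]$ is square integrable in $h$, and we expand it in Hermite polynomials. By Gaussian integration by parts, the coefficients are the $J$-derivatives of its average $W^{(1)}$. Parseval's identity gives

$$
\mathbb E|w^{(1)}|^2=\sum_{n\ge0}\frac{(\hbar\mu)^n}{n!}\,|W^{(n+1)}|^2,
$$

where $|\cdot|^2$ is the sum of the squares of all tensor components. The term $n=0$ is $\phi^2$, and the term $n=1$ is $\hbar\mu\,{\rm Tr}\,P^2$. We conclude that

$$
\boxed{\;\partial_t\Gamma_k=\hbar\,{\rm Tr}\,(\mu P)^2+\sum_{n\ge2}\frac{\hbar^n\mu^{n+1}}{n!}\,\big|W^{(n+1)}\big|^2 .\;} \tag{20}
$$

By (18), this equation is closed in $\Gamma_k$. The series converges for every field, every $k>0$ and any coupling strength. All its terms are non-negative, so the proper-time trace is a lower bound on the exact flow. The bound is strict, since equality would make $w^{(1)}$ affine and the theory Gaussian.

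We still have to check the end points. Let $S_\mu[y]=-\hbar\ln\mathbb E\exp(-S[y+h/\mu]/\hbar)$ and $\bar S_\mu[y]=\mathbb E\,S_\mu[y+h/\mu]$. Completing the square in (16) and setting $J=\mu(\phi+z)$ gives

$$
\Gamma_k[\phi]=\sup_z\Big(\bar S_\mu[\phi+z]-\tfrac\mu2z^2\Big)+\text{const}. \tag{21}
$$

We have $\inf S\le S_\mu[y]\le\mathbb E\,S[y+h/\mu]$. Therefore $S_\mu$ is polynomially bounded, uniformly for large $\mu$, and both $S_\mu$ and $\bar S_\mu$ tend to $S$ locally uniformly.

The bracket in (21) is concave in $z$. For large $\mu$ it is smaller on any fixed sphere $|z|=\epsilon$ than at the origin, so its maximum lies inside that sphere. Hence $\Gamma_k\to S$ for $k\to\infty$, up to a constant. For $k\to0$, $W$ tends locally uniformly to the Schwinger functional of the original theory, which is strictly convex. The same concavity argument shows that $\Gamma_k$ tends to its Legendre transform, the full effective action.

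Finally, the loop expansion of (16) is the functional of Section 3 for $m=2$. The average over $h$ joins the source legs of connected graphs in pairs, and each pair becomes a line with one mark. Thus $W$ is the sum of those marked graphs which have all $N_e\le1$ and stay connected when the marked lines are cut. This condition holds precisely if it holds in each 1PI part and the lines connecting these parts are unmarked. The Legendre transform then selects the 1PI graphs.

For 1PI graphs the condition is equivalent to collapse. A cycle with at most one mark stays connected when that mark is cut, so collapse implies the condition. Conversely, the condition passes to $G/K$. If $G/K$ had any lines, an unmarked spanning tree and one further line would give a short cycle. Accordingly, the term $n=2$ of (20) agrees with the first line of (14).

## 5. Results

The exact flows come with a natural sequence of approximations, in which terms with up to $n$ loops are kept. For $n=1$ this is the standard flow (1). By (6), the solution has the form (5), with a weight

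$$
a^{[n]}_k=\int_t^\infty dt'\;a^{[n]}_{k'}\star b^{[n]}_{k'},
$$

where $b^{[n]}$ is $b$ restricted to $L\le n$. The integrand involves $a^{[n]}$ only on graphs with fewer loops, and $b\ge0$. Induction in the loop number gives

$$
0\le a_k^{[1]}\le a_k^{[2]}\le\dots\le a_k\le1,\qquad a_k^{[n]}=a_k\quad\text{for }L\le n. \tag{22}
$$

Thus the $n$-th approximation is exact through $n$ loops. At no order does it overcount any region of any Schwinger parameter integral.

For $m=\infty$ this also solves the standard flow to all orders. Contract the shortest cycle of $G$, then the shortest cycle of the result, and so on, and let $\ell_1,\dots,\ell_L$ be their lengths. Then, for almost all $s$,

$$
a_k^{[1]}(G,s)=\theta\big[\ell_1<\ell_2<\dots<\ell_L\le1/k^2\big]. \tag{23}
$$

The proof is by induction. Only the terms of (12) in which $G/\gamma$ is a single cycle are kept, and the components of $\gamma$ must have increasing sequences below its length. Any cycle not contained in $\gamma$ has at least this length. The procedure therefore first merges the sequences of the components in increasing order, and ends with $G/\gamma$. Conversely, the first $L-1$ cycles of an increasing sequence form such a $\gamma$.

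We now evaluate the two-loop error of (1). At $k=0$, the weight missing from the sunset graph is $\delta_m=\int dt\,b_k$. It depends only on $u_i=s_i/(s_1+s_2+s_3)$. Let $e_2=u_1u_2+u_2u_3+u_3u_1$ and $e_3=u_1u_2u_3$. The coefficients found above give

$$
\delta_2=6\,e_3,\qquad\delta_3=30\,e_2e_3,\qquad\delta_\infty=\theta\big[\max_iu_i<\tfrac12\big]. \tag{24}
$$

Take $d=4$, $\hbar=1$ and $S=\int[\frac12(\partial\phi)^2+U]$ with a quartic potential. The product of three free heat kernels has the Fourier transform $(4\pi)^{-4}e_2(s)^{-2}\exp[-p^2e_3(s)/e_2(s)]$. We expand to first order in $p^2$ and in the mass matrix $U_{ab}$. For $f$ homogeneous of degree $-3$ we have $\int d^3s\,b_kf=2\int d^2u\,\delta_mf$, where $u$ runs over the simplex. The marginal part of (14) is then

$$
-\frac1{(4\pi)^4}\int\Big[\frac{\Delta_U}2\,U_{ab}U_{acd}U_{bcd}+\frac{\Delta_Z}{12}\,(\partial U_{abc})^2\Big], \tag{25}
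$$

with

$$
\Delta_U=\frac13\int d^2u\,\frac{\delta_m}{e_2^2},\qquad\Delta_Z=2\int d^2u\,\frac{\delta_m\,e_3}{e_2^3}. \tag{26}
$$

The non-marginal parts of (14) affect the marginal couplings only through a further loop.

The universal two-loop renormalisation of the potential and the kinetic term is given by (25) with $\Delta_U=\Delta_Z=1$ [16]. The exact flow reproduces it, so the standard flow misses the fractions (26). For $U=\lambda(\phi^2)^2/4!$ and $g=\lambda/(4\pi)^2$, the flow (1) therefore gives

$$
\eta=(1-\Delta_Z)\frac{N+2}{18}g^2,\qquad
\partial_tg=\frac{N+8}3g^2-(1-\Delta_U)\frac{10N+44}9g^3+2\eta g . \tag{27}
$$

In (27) and below, $N$ is the number of field components.

For $m=2$ and $3$ we need the integrals $M_{p,q}=\int d^2u\,e_3^pe_2^{-q}$. Integrating by parts with the vector fields $\sum_i\partial_{s_i}$ and $\sum_is_i^2\partial_{s_i}$ gives

$$
\begin{aligned}
3(2q-3p-2)M_{p,q}-2qM_{p,q+1}+pM_{p-1,q-1}&=0,\\
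(q-2p-2)M_{p,q}-2(2q-3p-4)M_{p,q-1}+3qM_{p+1,q+1}&=0 .
\end{aligned} \tag{28}
$$

We use the first relation at $(p,q)=(1,1)$ and the second at $(0,1)$, $(1,1)$ and $(1,2)$. In these cases there are no boundary terms. The input values are $M_{0,0}=\frac12$, $M_{1,0}=\frac1{120}$ and

$$
M_{0,1}=C=-2\int_0^1\frac{\ln v\;dv}{1-v+v^2}=\frac4{\sqrt3}\,{\rm Cl}_2\Big(\frac\pi3\Big)=2.343907\ldots
$$

The result is

$$
M_{1,2}=\frac{C-2}3,\quad M_{1,1}=\frac{11-4C}{54},\quad M_{2,2}=\frac{19-8C}{108},\quad M_{2,3}=\frac{10C-23}{54}. \tag{29}
$$

For $m=\infty$ we set $s\propto(v,1-v,r)$ and $y=v(1-v)$. The integrals are elementary,

$$
\Delta_U=2\int_{1/2}^1\!dv\int_v^1\!dr\,\frac{1+r}{(y+r)^2}=D,\qquad
\Delta_Z=12\int_{1/2}^1\!dv\int_v^1\!dr\,\frac{r\,y}{(y+r)^3}=\frac{12D-4}5, \tag{30}
$$

with $D=\frac2{\sqrt5}\ln\frac{1+\sqrt5}2=0.430409\ldots$ The results are collected in Table 1.

| flow | $\Delta_Z$ | $\Delta_U$ | $\eta/g^2$ | $g^3$ coefficient of $\partial_tg$ |
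|---|---|---|---|---|
| (1), $m=2$ | $(20C-46)/9$ | $(2C-4)/3$ | 0.150405 | −4.324 |
| (1), $m=3$ | $(95-40C)/9$ | $(55-20C)/27$ | 0.143635 | −3.908 |
| (1), $m=\infty$ | $(12D-4)/5$ | $D$ | 0.127836 | −3.162 |
| (1) with (14) | – | – | $1/6$ | $-17/3$ |

**Table 1:** Fractions of the universal two-loop coefficients missed by proper-time flows. The last two columns refer to $N=1$.

The fourth column provides an independent check. The values 0.150405 and 0.143635 were obtained in [6], and 0.1278 in [4], from the vertex flows of (1). Our values use only the new term (14) and the known universal coefficient, and they agree in all quoted digits. There is no conflict with [17], where the universal coefficients are recovered for $m=\infty$ after a local projection of the one-loop vertices. That projection modifies the flow.

By (27), the error persists at the Wilson–Fisher fixed point in $d=4-\epsilon$. For $m=\infty$, the untruncated flow (1) underestimates the leading term of $\eta$ by 23%, for every $N$. No improvement in the truncation of $\Gamma_k$ can remove this error, whereas the single term (14) does.

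## 6. Conclusions

We have shown that proper-time flows are the one-loop terms of exact equations which close on a single field. The two approximations identified in [3] are avoided, at the price of higher-loop terms built from full vertices. These terms are known explicitly for all integer $m$ and for $m=\infty$. They are finite under the conditions stated in Section 3, and including them order by order fills the Schwinger parameter space of every graph monotonically. For $m=2$, the flow follows from a path integral and its right-hand side converges.

Several questions remain open. For $m>2$ our proof of exactness holds to all orders in $\hbar$, and we have not shown that the series converges. For $m=2$ we have not proved that the solution of (20) is unique beyond perturbation theory, nor constructed its continuum limit. The effect of (14) on critical exponents in three dimensions requires a numerical study.

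The flows are invariant under all transformations $\phi\to O\phi+c$ with orthogonal $O$ that leave the action invariant. Yang–Mills gauge transformations are of this form, so each term is gauge invariant without a background field. However, fluctuations along gauge orbits are not damped by $\Gamma_k^{(2)}$, and our statements on finiteness and on the limit $k\to0$ do not cover them. An application to gauge theories needs a separate treatment of these modes.
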